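\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\def\d{\partial}
\def\f{\frac}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\Hess{\mathrm{Hess}\,}

\begin{document}
\title{Riemann invariants of Whitham modulation equations and integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitham found in 1965 that the modulation equations of KdV possess Riemann invariants, and the same has since been proved for many integrable equations. In this paper we study the converse problem of finding all equations whose modulation system has this property. We solve it for two standard classes of scalar Hamiltonian equations with nonlinear dispersionless limit.

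For third order equations with an arbitrary analytic density $h(u,u_x)$, we show that the modulation system depends only on a symmetrization of $h$, and that it has Riemann invariants exactly when this symmetrization is integrable. For densities even in $u_x$ the two properties are therefore equivalent. In general they are not: we construct non-integrable third order equations with the same modulation system as KdV.

In the second part we consider the equations $u_t+f(u)_x+(Lu)_x=0$, with an arbitrary smooth flux and a general dispersion symbol. We prove that Riemann invariants exist precisely for the KdV, Gardner, Benjamin--Ono and intermediate long wave equations.
\end{abstract}

\tableofcontents

\section{Introduction}
Modulation theory was created by Whitham \cite{W65,W74} to describe slowly varying trains of nonlinear waves. We consider it for translation invariant Hamiltonian equations
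\begin{equation}\label{pde}
u_t+\d_x\f{\delta\cH}{\delta u}=0.
\end{equation}
A periodic wave is a solution $u=U(\theta)$, $\theta=k(x-ct)$, with $U$ of period $2\pi$. Its profile satisfies
\begin{equation}\label{profile}
\f{\delta\cH}{\delta u}(U)=cU+\mu
\end{equation}
for some constant $\mu$. Denote by $\langle\cdot\rangle$ the average in $\theta$. The waves are parametrized by the wave number $k$, the mean $M=\langle U\rangle$ and the wave action $\alpha=\f{1}{2k}\langle(U-M)^2\rangle$. If $H(k,\alpha,M)$ is the averaged density of $\cH$, the \emph{modulation system} is (see \cite{Hayes,DN,BMR})
\begin{equation}\label{mod}
k_t+(H_\alpha)_x=0,\qquad \alpha_t+(H_k)_x=0,\qquad M_t+(H_M)_x=0.
\end{equation}
We work on the family of waves bifurcating from constant states (Section \ref{secsmall}).

\begin{defi}
The system \eqref{mod} is \emph{diagonalizable} if, near every point of a dense open subset of its domain, there are three independent functions $r^i$, called Riemann invariants, in terms of which it reads $r^i_t+\lambda_i r^i_x=0$. We allow $r^i$ and $\lambda_i$ to be complex.
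\end{defi}

A general system with three components is not diagonalizable. Whitham discovered that the modulation system of KdV is. Flaschka, Forest and McLaughlin \cite{FFM} explained this by identifying the Riemann invariants with the ends of the spectral bands of the Lax operator. Similar results hold for the modified KdV \cite{DO}, Gardner \cite{Gardner} and Benjamin--Ono \cite{DK} equations, among many others (see \cite{Kr,DN}). By Tsarev's theorem \cite{Ts}, a diagonal Hamiltonian system of hydrodynamic type can be solved by the generalized hodograph method.

All these results go from integrability to Riemann invariants. The opposite implication is commonly expected. This expectation motivates the methods devised for dispersive shocks of non-integrable equations \cite{El,EH}, whose justification, as noted in \cite{BMR}, seems in turn to require Riemann invariants. Diagonalizability has been tested on individual modulation systems \cite{BHM}. A related compatibility condition, which is void for scalar equations, is studied in \cite{Ka}. To our knowledge, however, the equations with a diagonalizable modulation system have not been determined, even within the generalized KdV family.

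We determine them in two classes containing that family:
\begin{align}
\cH&=\int h(u,u_x)\,dx,\label{class1}\\
\cH&=\int\Big(F(u)+\f12\,uLu\Big)dx,\label{class2}
\end{align}
where $L$ is a Fourier multiplier.

The integrable equations of the first class are known. Write $v=u_x$. The point transformation $x\mapsto x+\varphi(u)$ acts on densities by
\begin{equation}\label{shear}
h(u,v)\longmapsto(1+\varphi'v)\,h\Big(u,\f{v}{1+\varphi'v}\Big).
\end{equation}
The next statement is the $x$-independent part of the classification of Meshkov and Sokolov, in the form in which it is derived in Section 2 of their paper.

\begin{thm}[\cite{MS}]\label{MSthm}
Suppose that a nonlinear equation \eqref{pde}, \eqref{class1} with $h_{vv}\neq0$ has an infinite hierarchy of higher symmetries. Then $h_{vv}^{-2/3}$ is a polynomial of degree at most $2$ in $v$. Moreover, up to a possibly complex transformation \eqref{shear}, terms linear in $v$ and quadratic polynomials in $u$, the density is one of
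\begin{equation}\label{MSlist}
\f{P(u)}{a(u)}-\f{v^2}{2a(u)^3},\qquad\qquad \mathrm{const}\cdot\sqrt{v+P(u)},
\end{equation}
where $a$ and $P$ are polynomials of degree at most $2$ and $4$. The equations with these densities are integrable.
\end{thm}

In the first part of the paper we associate with $h$ a density $h^*$ which is even in $v$ and has the same modulation system. We prove that this system is diagonalizable if and only if $h^*$ belongs to the Meshkov--Sokolov list (Theorem \ref{main1} and Corollary \ref{cor1}). The expected converse is thus true for even densities. For general densities it is false, as shown by the explicit equations of Theorem \ref{counter}.

In the second part we study the class \eqref{class2}, whose modulation equations were derived in \cite{BHIS}. Here the converse holds again. Under a regularity assumption on the symbol of $L$, the only equations with a diagonalizable modulation system are the KdV, Gardner, Benjamin--Ono and intermediate long wave (ILW) equations (Theorem \ref{main2}). In particular, the Whitham, Kawahara and Benjamin equations, and the fractional KdV equations of positive order other than KdV and Benjamin--Ono, are excluded for every choice of the nonlinear flux.

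Both classifications rest on one necessary condition. Riemann invariants force a certain distribution of rank two to be integrable. At small amplitude this becomes the commutativity of two explicit vector fields in the $(k,M)$-plane.

Here is the plan of the paper. Section \ref{secmod} collects known facts on small waves and on Hamiltonian systems of hydrodynamic type. In Section \ref{secnec} we derive the necessary condition. Sections \ref{secthird} and \ref{secnonlocal} treat the classes \eqref{class1} and \eqref{class2}. Appendix 1 deals with the ILW equation, and Appendix 2 contains a computation with power series.

\section{Modulation equations and systems of hydrodynamic type}\label{secmod}
\subsection{Small waves}\label{secsmall}
Let $J\subset(0,\infty)$ and $I\subset\mathbb{R}$ be open intervals. By a \emph{family of small waves} over $J\times I$ we mean a family of solutions
$$U=M+\varepsilon\cos\theta+O(\varepsilon^2)$$
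of \eqref{profile}, defined for $k\in J$, $M\in I$ and $\varepsilon$ near $0$, with the following properties. The remainder has no Fourier modes $0,\pm1$. The quantities $U,c,\mu$ are smooth in all variables. The substitution $\varepsilon\to-\varepsilon$ amounts to $\theta\to\theta+\pi$.

For such a family $\alpha=\varepsilon^2/(4k)+O(\varepsilon^4)$, and all averages are smooth functions of $(k,\alpha,M)$ up to $\alpha=0$.

Put $\Pi=\f12\langle U^2\rangle=k\alpha+\f12M^2$. Let $\d_k\cH$ denote the $k$-derivative of the averaged density at fixed profile. By \eqref{profile} we have $dH=\d_k\cH\,dk+c\,d\Pi+\mu\,dM$, that is
\begin{equation}\label{firstvar}
H_\alpha=kc,\qquad H_M=cM+\mu,\qquad H_k=c\alpha+\d_k\cH.
\end{equation}

Let $c_0(k)=c_0(k,M)$ be the symbol of the second variation of $\cH$ at the constant $M$. Then
\begin{equation}\label{expansion}
H=F(M)+\alpha\,\Omega(k,M)+\f12\alpha^2S(k,M)+O(\alpha^3),\qquad \Omega=kc_0.
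\end{equation}
The coefficient $S$ is given by the classical Stokes expansion \cite{W74}. Suppose that $\cH$ is invariant under $x\to-x$ and that $c_0(2k)\ne c_0(k)$. If $\varepsilon_2\cos2\theta$ is the second harmonic of $U$, then
$$H-F-\alpha\Omega=\f14\big(c_0(2k)-c_0(k)\big)\varepsilon_2^2+c_3\,\varepsilon^2\varepsilon_2+c_4\,\varepsilon^4+O(\varepsilon^5),$$
where $c_3$ and $c_4$ come from the cubic and quartic terms of $\cH$ at $M$. The second harmonic of \eqref{profile} says that, to leading order, $\varepsilon_2$ is the critical point of this expression. Hence
\begin{equation}\label{stokes}
S=32k^2\Big(c_4+\f{c_3^2}{c_0(k)-c_0(2k)}\Big).
\end{equation}

\subsection{Tsarev's criterion}
The matrix of the system \eqref{mod} is $V=g^{-1}\Hess H$, where $g=2\,dk\,d\alpha+dM^2$. The following facts go back to \cite{Ts}. We include the short proof.

\begin{lemma}\label{tsarev}
Let $g$ be a constant metric and $H$ an analytic function on a domain in $\mathbb{R}^3$. Suppose that $V=g^{-1}\Hess H$ has distinct eigenvalues $\lambda_i$, with eigenvector fields $e_i$, and put $C=d^3H(e_1,e_2,e_3)$.
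\begin{enumerate}
\item Riemann invariants exist locally if and only if $C=0$.
\item If $g^{-1}\Hess K$ commutes with $V$, then $\Hess K$ is a linear combination of $\Hess H$ and $g$ at every point where $C\neq0$.
\end{enumerate}
\end{lemma}
\emph{Proof}. The $e_i$ are orthogonal for both $g$ and $\Hess H$. Let $i,j,l$ be distinct. Differentiating these relations for the pair $e_j,e_l$ along $e_i$ gives $C=(\lambda_j-\lambda_l)\,g(\nabla_{e_i}e_j,e_l)$. Therefore
$$g([e_i,e_j],e_l)=\f{(\lambda_i-\lambda_j)\,C}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)},$$
and the first claim follows from the holomorphic Frobenius theorem.

In the second case the same computation applies to $K$, with eigenvalues $\tilde\lambda_i$ and a function $\tilde C$. Where $C\ne0$ we get $(\tilde\lambda_j-\tilde\lambda_l)/(\lambda_j-\lambda_l)=\tilde C/C$ for all $j\ne l$, which is the second claim. \hfill$\Box$

\section{Diagonalizability conditions at small amplitude}\label{secnec}
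Throughout this Section $H$ is any smooth function of the form \eqref{expansion}. We put
\begin{equation}\label{notation}
\Delta=F''-\Omega_k,\qquad \nu=\f{\Omega_M}{\Delta},\qquad D=\d_M+\nu\,\d_k,\qquad N=S-\nu^2\Delta,
\end{equation}
and we work where $\Delta\neq0$ and $\Omega_{kk}\ne0$. From $\Omega_M=\nu\Delta$ and $\Delta_k=-\Omega_{kk}$ one gets
\begin{equation}\label{ids}
\Delta\nu_k=D\Omega_k,\qquad D\Delta=F'''-\nu_k\Delta,\qquad \Delta\nu_{kk}=D\Omega_{kk}+2\nu_k\Omega_{kk}.
\end{equation}
With $\Lambda=\lambda-H_{k\alpha}$, the characteristic polynomial of $V$ is
$$(\lambda-H_{MM})(\Lambda^2-H_{kk}H_{\alpha\alpha})-2\Lambda H_{kM}H_{\alpha M}-H_{\alpha\alpha}H_{kM}^2-H_{kk}H_{\alpha M}^2.$$
At $\alpha=0$ it has the simple root $F''$ and the double root $\Omega_k$. If $N\neq0$, the latter splits as
\begin{equation}\label{split}
\lambda_\pm=\Omega_k\pm\sqrt{\alpha\,\Omega_{kk}N}+O(\alpha).
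\end{equation}

These objects are familiar. The function $N$ is the nonlinear coefficient in the criterion for modulational instability \cite{W74,BHIS}, and the integral curves of $D$ are those used by El \cite{El} at the harmonic edge of a dispersive shock. Diagonalizability imposes a relation between them.

\begin{thm}\label{commute}
If the system \eqref{mod} is diagonalizable, then
\begin{equation}\label{key}
\Big[\,D,\ \f{N}{\Omega_{kk}}\,\d_k\Big]=0,\qquad\text{that is}\qquad D\Big(\f{N}{\Omega_{kk}}\Big)=\nu_k\f{N}{\Omega_{kk}}.
\end{equation}
\end{thm}
\emph{Proof}. Let $\lambda$ be the simple eigenvalue close to $F''$, and let $\zeta=dM+\xi\,dk+\eta\,d\alpha$ be its left eigenvector. They are smooth up to $\alpha=0$ and satisfy
\begin{equation}\label{eigen}
\begin{split}
(\lambda-H_{k\alpha})\,\xi&=\eta H_{kk}+H_{kM},\\
(\lambda-H_{k\alpha})\,\eta&=\xi H_{\alpha\alpha}+H_{\alpha M},\\
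\lambda&=H_{MM}+\xi H_{\alpha M}+\eta H_{kM}.
\end{split}
\end{equation}
Wherever Riemann invariants exist, one of the forms $dr^i$ is proportional to $\zeta$. Hence the distribution $\ker\zeta$, spanned by $\d_k-\xi\d_M$ and $\d_\alpha-\eta\d_M$, is integrable. This means that
$$\Phi:=\eta_k-\xi_\alpha-\xi\eta_M+\eta\xi_M=0.$$

Solving \eqref{eigen} order by order and using \eqref{ids}, we find
$$\xi=\nu_k\alpha+\xi_2\alpha^2+O(\alpha^3),\quad \eta=\nu+\eta_1\alpha+O(\alpha^2),\quad \lambda=F''+\lambda_1\alpha+O(\alpha^2),$$
where
\begin{align}
\lambda_1&=D\Omega_M+\nu_k\Omega_M=\Delta\,D\nu+\nu F''',\label{l1}\\
\Delta\eta_1&=DS+\nu_kS-\nu\lambda_1,\label{e1}\\
2\Delta\xi_2&=2\eta_1\Omega_{kk}+DS_k+2\nu_k(S_k-\lambda_1).\label{x2}
\end{align}
Thus $\Phi=\alpha\Phi_1+O(\alpha^2)$, with $\Phi_1=\d_k\eta_1-2\xi_2-\nu_k\nu_M+\nu\nu_{kM}$.

Differentiating \eqref{e1} in $k$ and subtracting \eqref{x2} gives
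$$\Delta(\d_k\eta_1-2\xi_2)=-\eta_1\Omega_{kk}+\nu_{kk}S+\nu_k\lambda_1-\nu\,\d_k\lambda_1.$$
By \eqref{l1},
$$\nu_k\lambda_1-\nu\,\d_k\lambda_1=\Delta(\nu_k\nu_M-\nu\nu_{kM}-\nu^2\nu_{kk})+\Omega_{kk}\,\nu D\nu.$$
Therefore $\Delta\Phi_1=\nu_{kk}N-\Omega_{kk}(\eta_1-\nu D\nu)$.

The second identity in \eqref{ids} gives $(D+\nu_k)(\nu^2\Delta)=\nu\lambda_1+\Delta\,\nu D\nu$. Subtracting this from \eqref{e1} we obtain $\Delta(\eta_1-\nu D\nu)=DN+\nu_kN$. Finally, by the third identity in \eqref{ids},
$$\Delta^2\Phi_1=\Delta\nu_{kk}N-\Omega_{kk}(DN+\nu_kN)=-\Omega_{kk}^2\,(D-\nu_k)\Big(\f{N}{\Omega_{kk}}\Big).$$
Since $\Phi_1=0$, the Theorem follows. \hfill$\Box$

\medskip
At higher orders we will only need to compare two systems.

\begin{lemma}\label{higher}
Suppose that $H$ and $\tilde H$ both define diagonalizable systems, and that $\tilde H-H=\alpha^m\chi(k,M)+O(\alpha^{m+1})$ with $m\ge3$. Then
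$$D\Big(\f{\chi}{\Omega_{kk}}\Big)=(3-m)\,\nu_k\f{\chi}{\Omega_{kk}}.$$
\end{lemma}
\emph{Proof}. Subtract the equations \eqref{eigen} for $H$ from those for $\tilde H$. Since $\xi=O(\alpha)$, the differences of $\xi,\eta,\lambda$ are $O(\alpha^{m-1})$. Since $H_{kk}$ and $H_{kM}$ are also $O(\alpha)$, the first and third equations show that the differences of $\xi$ and $\lambda$ are $O(\alpha^m)$. Write
$$\tilde\eta-\eta=m\alpha^{m-1}\eta_*+O(\alpha^m),\qquad \tilde\xi-\xi=\alpha^m\xi_*+O(\alpha^{m+1}).$$
The second and the first equation then give
$$\Delta\eta_*=D\chi+(m-1)\nu_k\chi,\qquad \Delta\xi_*=m\eta_*\Omega_{kk}+D\chi_k+m\nu_k\chi_k.$$
Now $0=\tilde\Phi-\Phi=m\alpha^{m-1}(\d_k\eta_*-\xi_*)+O(\alpha^m)$, and
$$\Delta(\d_k\eta_*-\xi_*)=(m-1)(\nu_{kk}\chi-\Omega_{kk}\eta_*).$$
Hence $\Delta\nu_{kk}\chi=\Omega_{kk}\big(D\chi+(m-1)\nu_k\chi\big)$. By \eqref{ids} this is the claim. \hfill$\Box$

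\section{Third order equations}\label{secthird}
We now turn to the class \eqref{class1}. The density $h(u,v)$ is real analytic near $I\times\{0\}$, and $h_{vv}(u,0)\ne0$. Reversing time if necessary, we assume
$$\kappa(u):=-h_{vv}(u,0)>0.$$
We put $F(u)=h(u,0)$, $s=F'''$ and $a=\kappa^{-1/3}$. We always suppose that the dispersionless limit $u_t+F''(u)u_x=0$ is nonlinear, that is $s\not\equiv0$.

\subsection{The action and the symmetrization of the density}
Let $p=-h_v$ and $E=h+pv$. Regarded as a function of $(u,p)$, the latter satisfies $E_p=v$. Equation \eqref{profile} has the first integral
$$E=Q(u),\qquad Q(u)=\f12cu^2+\mu u+e.$$
Small waves correspond to the ovals of this curve around a nondegenerate maximum $u_0$ of $Q-F$. Their limiting wave number is given by $\kappa k^2=F''(u_0)-c$. They form an analytic family over $(0,\infty)\times I$, on which $(c,\mu,e)$ is a second system of local coordinates.

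For $y$ slightly larger than $F(u)$ the equation $E(u,p)=y$ has two roots $p_\pm(u,y)$. They are the two values of one analytic function of $\pm\sqrt{y-F}$. Hence
$$W(u,y):=\f14(p_+-p_-)^2=2\kappa\,(y-F)+O\big((y-F)^2\big)$$
is analytic.

\begin{defi}
The \emph{symmetrization} of $h$ is the unique density $h^*$ which is even in $v$ and has the same function $W$. Explicitly, one solves $W(u,E^*)=p^2$ for $E^*(u,p)$ and puts $v=E^*_p$, $h^*=E^*-pv$.
\end{defi}

The densities $h$ and $h^*$ have the same $F$ and $\kappa$. The action of a wave is
$$\Theta(c,\mu,e)=\oint p\,du=\oint\sqrt{W(u,Q(u))}\,du,$$
where the last integral is taken along a complex contour around the two turning points. The description of modulation equations through $\Theta$ is due to Whitham; see \cite{BNR,BMR} for densities quadratic in $v$. We need it in the following form.

\begin{prop}\label{action}
The averaged Hamiltonian $H$ is determined by $\Theta$. In particular, $h$ and $h^*$ have the same modulation system. Moreover, let $\hat g=d\mu^2-2\,dc\,de$ and $T=2\pi/k$. An eigenvector of $V$ with eigenvalue $\lambda$ is an eigenvector of $\hat g^{-1}\Hess\Theta$ with eigenvalue $T/(\lambda-c)$.
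\end{prop}
\emph{Proof}. Since $E_p=v$ and $h=Q-pv$ along the wave,
$$\Theta_e=T,\qquad \Theta_\mu=TM,\qquad \Theta_c=T\Pi,\qquad H=c\Pi+\mu M+e-\f{\Theta}{T}.$$
This proves the first claim and gives $H_k=c\alpha-\Theta/2\pi$.

Let $\delta$ denote the derivative along an eigenvector of $V$, so that $\delta H_\alpha=\lambda\,\delta k$, $\delta H_k=\lambda\,\delta\alpha$ and $\delta H_M=\lambda\,\delta M$. By \eqref{firstvar},
$$(\lambda-c)\delta k=k\,\delta c,\quad (\lambda-c)\delta\alpha=\alpha\,\delta c-\f{\delta\Theta}{2\pi},\quad (\lambda-c)\delta M=M\delta c+\delta\mu.$$
Using $\delta\Theta=T(\Pi\,\delta c+M\delta\mu+\delta e)$, these relations become
$$(\lambda-c)\,\delta\Theta_e=-T\delta c,\qquad(\lambda-c)\,\delta\Theta_\mu=T\delta\mu,\qquad(\lambda-c)\,\delta\Theta_c=-T\delta e.$$
This is the second claim. \hfill$\Box$

\subsection{A family of diagonalizable systems}
Consider the functions
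\begin{equation}\label{WY}
W=\f{2Y}{(Y_1^2-4\gamma Y_0)^2},\qquad Y(u,y)=\gamma y^2+Y_1(u)\,y+Y_0(u),
\end{equation}
where $\gamma$ is a constant and $Y_1,Y_0$ are polynomials of degree at most $2$ and $4$. Comparing with the leading term of $W$, we have $Y=(y-F)\big(a+\gamma(y-F)\big)$. Thus
\begin{equation}\label{Y10}
Y_1=a-2\gamma F,\qquad Y_0=\gamma F^2-aF,\qquad Y_1^2-4\gamma Y_0=a^2.
\end{equation}
The corresponding even density is
\begin{equation}\label{h0}
h_0=F+\f{a}{2\gamma}\Big(\sqrt{1-\f{2\gamma v^2}{a^4}}-1\Big)=F-\f{v^2}{2a^3}-\f{\gamma v^4}{4a^7}+O(v^6).
\end{equation}
For $\gamma=0$ it is understood as $F-v^2/(2a^3)$. Indeed, if $r$ denotes the square root, then $p=v/(a^3r)$ and $E-F=\f{a}{2\gamma}(r^{-1}-1)$, so that $a^4p^2=2Y(u,E)$.

\begin{prop}\label{suff}
If $W$ has the form \eqref{WY}, the modulation system is diagonalizable.
\end{prop}
\emph{Proof}. Formula \eqref{nformula} below shows that $N\not\equiv0$. By \eqref{split} and analyticity, the eigenvalues of $V$ are generically distinct. By Proposition \ref{action} we may apply Lemma \ref{tsarev} to $\Theta$ and $\hat g$.

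Tangent vectors to the space of parameters are quadratic polynomials $\phi=\delta Q$, and $\hat g$ is their discriminant. Put $w^2=Y(u,Q(u))$. Since $\d_y^2\sqrt Y=-a^2/(4Y^{3/2})$, we have
\begin{equation}\label{periods}
\begin{split}
d^2\Theta(\phi_1,\phi_2)&=-\f{\sqrt2}{4}\oint\f{\phi_1}{w}\,\f{\phi_2}{w}\,\f{du}{w},\\
d^3\Theta(\phi_1,\phi_2,\phi_3)&=\f{3\sqrt2}{8}\oint\f{\phi_0}{w}\,\f{\phi_1}{w}\,\f{\phi_2}{w}\,\f{\phi_3}{w}\,\f{du}{w},
\end{split}
\end{equation}
where $\phi_0=2\gamma Q+Y_1$ is again a quadratic polynomial.

For generic $Q$ the binary quartic $Y(u,Q(u))$ has four distinct roots in $\mathbb{CP}^1$, by Bertini's theorem. Indeed, if $\gamma\neq0$, its roots form a generic plane section of the reduced curve $Y=0$ on the cone with coordinates $(1:u:u^2:y)$. If $\gamma=0$, a multiple root for generic $Q$ would be a common double root of the binary forms $Y_1$ and $Y_0$. Then $F=-Y_0/Y_1$ would be quadratic, which is excluded.

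So $w^2=Y(u,Q(u))$ is an elliptic curve. A complex M\"obius transformation of $u$ changes $\hat g$ and $du/w$ only by constant factors. We may therefore assume that the curve is $w^2=u^4+2mu^2+1$, and we take the $\hat g$-orthogonal basis
$$\phi_1=u,\qquad\phi_2=u^2+1,\qquad\phi_3=u^2-1.$$
The involutions $(u,w)\mapsto(-u,-w)$ and $(u,w)\mapsto(1/u,-w/u^2)$ preserve $du/w$. They are therefore translations, and act trivially on homology. They multiply the functions $\phi_1/w$, $\phi_2/w$, $\phi_3/w$ by the signs
$$(+,-),\qquad(-,-),\qquad(-,+).$$
These are the three nontrivial characters of the group they generate, and their product is the trivial character.

The forms in \eqref{periods} have poles only at the branch points and are odd in $w$, so they have no residues. If such a form changes sign under a translation, all its periods vanish. This gives $d^2\Theta(\phi_i,\phi_j)=0$ for $i\ne j$, so the $\phi_i$ are the eigenvectors of $\hat g^{-1}\Hess\Theta$. Expanding $\phi_0$ in this basis, the same argument gives $d^3\Theta(\phi_1,\phi_2,\phi_3)=0$. \hfill$\Box$

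\subsection{The classification}
\begin{thm}\label{main1}
Suppose that $F'''\not\equiv0$. The modulation system of \eqref{class1} is diagonalizable if and only if $W$ has the form \eqref{WY}. Equivalently, $h^*$ has the form \eqref{h0}, where $\gamma$ is constant and $a-2\gamma F$, $aF-\gamma F^2$ are polynomials of degree at most $2$ and $4$.
\end{thm}
\emph{Proof}. By Proposition \ref{action} we may assume that $h$ is even:
$$h=F(u)-\f12\kappa(u)v^2+\beta(u)v^4+O(v^6).$$
Define the function $\gamma(u)=-4a^7\beta$.

We first compute $N$ for an arbitrary even density. In the notation of Section \ref{secsmall},
$$c_0=F''-\kappa k^2,\qquad c_3=\f{s-3\kappa'k^2}{8},\qquad c_4=\f{s'-2\kappa''k^2}{64}+\f38\beta k^4.$$
Hence $\Delta=3\kappa k^2$, $\Omega_{kk}=-6\kappa k$ and $\nu=(s-\kappa'k^2)/(3\kappa k)$. From \eqref{stokes} and \eqref{notation},
$$6\kappa N=-s^2+(3\kappa s'-2\kappa's)k^2+(7\kappa'^2-6\kappa\kappa'')k^4+72\kappa\beta k^6.$$
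In the coordinates $M$ and $z=k^2/a(M)^2$ we have
$$D=\d_M+\f23\,as\,\d_z,\qquad \f{N}{\Omega_{kk}}\,\d_k=-\f{n}{18}\,\d_z,$$
where
\begin{equation}\label{nformula}
n=6aN=-a^4s^2+3a^2(as'+2a's)\,z+9(2aa''-a'^2)\,z^2-18\gamma z^3.
\end{equation}

Sufficiency is Proposition \ref{suff}, so suppose that the system is diagonalizable. Since $D$ commutes with $\d_z$, Theorem \ref{commute} says that $Dn=0$. Now
$$Dn=3a^2(as''+5a's'+10a''s)\,z+18a(a'''-2\gamma s)\,z^2-18\gamma'z^3.$$
Hence $\gamma$ is constant and $Y_1=a-2\gamma F$ is a polynomial of degree at most $2$. The Leibniz rule then gives
$$(aF-\gamma F^2)^{(5)}=(Y_1F+\gamma F^2)^{(5)}=as''+5a's'+10a''s=0.$$
Thus the density $h_0$ built from $F,a,\gamma$ by \eqref{h0} satisfies the hypothesis of Proposition \ref{suff}, and $h-h_0=O(v^6)$.

It remains to show that $h=h_0$. Otherwise $h-h_0=\beta_m(u)v^{2m}+O(v^{2m+2})$, with $m\ge3$ and $\beta_m\not\equiv0$. Let $U_\tau$ and $H_\tau$ be the profile and the averaged Hamiltonian of $h_0+\tau(h-h_0)$ at fixed $(k,\alpha,M)$. By \eqref{profile} the variation of the profile does not contribute to $\d_\tau H_\tau$. Therefore
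$$\d_\tau H_\tau=\big\langle(h-h_0)(U_\tau,k\d_\theta U_\tau)\big\rangle=\binom{2m}{m}\beta_m(M)k^{3m}\alpha^m+O(\alpha^{m+1}).$$
So Lemma \ref{higher} applies, with $\chi$ a nonzero multiple of $\beta_mk^{3m}$.

Since $Dz$ does not depend on $k$, we have $Dz_k=-\nu_kz_k$. The Lemma thus says that $D$ annihilates $\chi z_k^{3-m}/\Omega_{kk}$, that is
$$D\big(\beta_m\,a^{4m-1}z^{m+1}\big)=0.$$
The coefficient of $z^m$ in this identity gives $s\beta_m=0$. This is impossible for two nonzero analytic functions. \hfill$\Box$

\begin{cor}\label{cor1}
Suppose that $F'''\not\equiv0$. If the equation \eqref{pde}, \eqref{class1} is integrable, its modulation system is diagonalizable. If the modulation system is diagonalizable, the equation with density $h^*$ is one of the integrable equations of Theorem \ref{MSthm}. In particular, for densities even in $u_x$ the two properties are equivalent.
\end{cor}
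\emph{Proof}. The transformation \eqref{shear} preserves $E$ and replaces $p$ by $p-\varphi'E$. A term linear in $v$ shifts $p$ by a function of $u$. Neither operation changes $W$. Adding a quadratic polynomial to $h$ shifts $y$ by that polynomial, which preserves the form \eqref{WY}.

For the two densities \eqref{MSlist}, with constant $b$ in the second one, we find
$$W=\f{2(ay-P)}{a^4},\qquad W=\f{y^2-b^2P}{4P^2}.$$
Both have the form \eqref{WY}. If $W$ is real, $Y$ becomes real after multiplication by a cube root of unity, which does not change $W$. This proves the first claim.

Conversely, for $\gamma=0$ the density \eqref{h0} is the first one in \eqref{MSlist}. For $\gamma\ne0$ the function $R=a^2$ is a polynomial of degree at most $4$, by \eqref{Y10}, and
$$2\gamma h_0=\sqrt{R-\f{2\gamma v^2}{R}}-Y_1.$$
The transformation \eqref{shear} with $\varphi'=\sqrt{2\gamma}/R$ turns the square root into $\sqrt{R+2\sqrt{2\gamma}\,v}$. This is the second density in \eqref{MSlist}. \hfill$\Box$

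\begin{rmk}
The hypothesis $F'''\not\equiv0$ excludes a trivial source of Riemann invariants. For instance, if $h$ depends only on $u_x$, then $H$ does not depend on $M$, and \eqref{mod} reduces to a system with two components.
\end{rmk}

\subsection{Non-integrable equations with the modulation system of KdV}
Fix $0<q<1$. Define a function $p_q(v)$ parametrically by
$$p_q=\tau+q\sqrt{1+\tau^2},\qquad v=\f{\tau}{1+q\varsigma},\qquad \varsigma=\f{\tau}{\sqrt{1+\tau^2}},\qquad\tau\in\mathbb{R}.$$
Since $dv/d\tau=(1+q\varsigma^3)/(1+q\varsigma)^2$ is bounded below by a positive constant, $p_q$ is real analytic on the whole line.

\begin{thm}\label{counter}
The Hamiltonian equation
\begin{equation}\label{example}
u_t+uu_x+\big(p_q(u_x)\big)_{xx}=0
\end{equation}
has the same modulation system as $u_t+uu_x+u_{xxx}=0$, for periodic waves of every amplitude. It has no infinite hierarchy of higher symmetries.
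\end{thm}
\emph{Proof}. Let $h=\f16u^3+\f12\tau^2-p_qv$. Since $v\,dp_q=\tau\,d\tau$, we have $h_v=-p_q$. So $h$ generates \eqref{example}, and $E=\f16u^3+\f12\tau^2$. The ovals $E=Q$ in the $(u,\tau)$-plane do not depend on $q$, and neither does $p_+-p_-=2|\tau|$. Hence $\Theta$ is the same as for $q=0$, which is KdV. The first claim follows from Proposition \ref{action}, whose proof applies to any oval.

On the other hand,
$$-h_{vv}=\f{(1+q\varsigma)^3}{1+q\varsigma^3}$$
is not constant and lies between two positive constants. So $h_{vv}^{-2/3}$ is not a polynomial in $v$, and the second claim follows from Theorem \ref{MSthm}. \hfill$\Box$

\section{Equations with a general dispersion relation}\label{secnonlocal}
The Hamiltonians \eqref{class2} give the equations
\begin{equation}\label{gW}
u_t+f(u)_x+(Lu)_x=0,\qquad f=F'.
\end{equation}
We make the following assumptions.
\begin{enumerate}
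\item $f\in C^\infty(\mathbb{R})$ and $f''\not\equiv0$.
\item The symbol of $L$ is $\ell(k)=\ell(0)+|k|^\sigma\ell_0(|k|)$ with $\sigma>0$. Here $\ell_0$ is real analytic on $[0,\infty)$, its derivatives have at most polynomial growth, and $\ell_0(0)\ne0$.
\item There is a family of small waves over $J\times\mathbb{R}$ for some open interval $J$.
\end{enumerate}
As in \cite{BHIS}, an existence assumption is needed for the modulation system to be defined. It holds for all the equations in the list below.

\begin{thm}\label{main2}
The modulation system of \eqref{gW} is diagonalizable if and only if, up to an additive constant in $\ell$, one of the following holds with $b\neq0$:
\begin{enumerate}
\item $\ell=bk^2$ and $f$ is a polynomial of degree $2$ or $3$ (KdV and Gardner, including modified KdV);
\item $\ell=b|k|$ and $f$ is a polynomial of degree $2$ (Benjamin--Ono);
\item $\ell=bk\coth(dk)$ with $d>0$, and $f$ is a polynomial of degree $2$ (ILW).
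\end{enumerate}
\end{thm}

The proof occupies the rest of this Section.

\subsection{Necessity}
Moving a linear term into $f$, we may assume $\ell(0)=0$. Put $s=f''$, $\omega=k\ell$ and $b=\ell_0(0)$. Then $c_0=f'(M)+\ell(k)$, $c_3=s/8$ and $c_4=s'/64$. Therefore
$$\Delta=-\omega',\qquad\nu=-\f{ks}{\omega'},\qquad\Omega_{kk}=\omega'',\qquad N=\f{k^2}{2}\big(s'+s^2G\big),$$
in agreement with \cite{BHIS}, where
$$G(k)=\f{2}{\omega'(k)}-\f{1}{\ell(2k)-\ell(k)}.$$
Put also $\rho=\omega''/(k\omega')$. The condition \eqref{key} reads $D(s'+s^2G)=\nu\,(\rho'/\rho)(s'+s^2G)$, that is
\begin{equation}\label{ode}
s''+A(k)\,ss'+B(k)\,s^3=0,
\end{equation}
with
\begin{equation}\label{AB}
A=2G+\f{k\rho'}{\omega'\rho},\qquad B=-\f{k\rho}{\omega'}\Big(\f{G}{\rho}\Big)'.
\end{equation}
The functions $\omega'$, $\omega''$ and $\ell(2k)-\ell(k)$ are analytic on $(0,\infty)$ and do not vanish for small $k$. So \eqref{ode} holds on a subinterval of $J$ and, by analytic continuation, for all small $k>0$. It holds for every $M\in\mathbb{R}$. We distinguish two cases.

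\medskip
\emph{The case of non-constant $s$.} Suppose that $A$ is not constant. Subtracting two instances of \eqref{ode}, we find that $s'/s^2$ is constant where $s\ne0$. On a component of the set $\{s\neq0\}$ the function $1/s$ is then affine. It follows that $s$ cannot tend to zero at a finite end point, so the component is $\mathbb{R}$. An affine function without zeros on $\mathbb{R}$ is constant, which is a contradiction. Hence $A$ is constant, and by \eqref{ode} so is $B$.

As $k\to0$,
$$A=\f{2}{bk^\sigma}\Big(\f{1}{\sigma+1}-\f{1}{2^\sigma-1}+O(k)\Big).$$
Thus $2^\sigma=\sigma+2$, and by convexity the only positive root is $\sigma=2$. Lemma \ref{series} in Appendix 2 now gives $\ell=bk^2$. For this symbol $A=B=0$, so $s''=0$ and $f$ is cubic.

\medskip
\emph{The case of constant $s$.} Here $f$ is quadratic and \eqref{ode} says that $B=0$. So $G=C\rho$ for a constant $C$, that is
\begin{equation}\label{funct}
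\omega'(k)=\big(\ell(2k)-\ell(k)\big)\Big(2-C\,\f{\omega''(k)}{k}\Big).
\end{equation}
If $C=0$, this equation is linear. Every exponent $j$ in the expansion of $\ell$ at $0$ must then satisfy $j+1=2(2^j-1)$. The only positive root is $j=1$, so $\ell=b|k|$.

Let $C\ne0$. As $k\to0$, the last factor in \eqref{funct} must tend to $(\sigma+1)/(2^\sigma-1)$, while $\omega''/k\sim b\sigma(\sigma+1)k^{\sigma-2}$. Hence $\sigma\ge2$. If $\sigma>2$ the limit is $2$, which would force $\sigma=1$. So $\sigma=2$ and $C=1/(6b)$.

Write $\ell=b\,(k^2+\sum_{j\ge3}b_jk^j)$. The coefficient of $k^j$ in \eqref{funct} expresses
$$\Big(2^j-1-\f{(j+1)(j+2)}{2}\Big)b_j$$
as a polynomial in $b_3,\dots,b_{j-1}$. The factor in brackets equals $-3$ for $j=3$, vanishes for $j=4$ and is positive for $j\ge5$. A solution is therefore determined by $b$ and $b_4$.

For $\ell=k\coth k-1$ we have $\ell(2k)-\ell(k)=k\tanh k$ and
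$$\f{\omega'}{k\tanh k}+\f{\omega''}{2k}=2\coth^2k-\f{2}{\sinh^2k}=2.$$
By scaling, the functions
$$\f{3b}{d^2}\big(dk\coth(dk)-1\big)=b\Big(k^2-\f{d^2}{15}k^4+\dots\Big),\qquad d^2\in\mathbb{R},$$
solve \eqref{funct}, and they realize every value of $b_4$. So $\ell$ is one of them. For $d^2<0$ there are poles on the real axis, which is excluded. For $d=0$ we get KdV, and for $d^2>0$ we get ILW.

\subsection{Sufficiency}
The first case of Theorem \ref{main2} is known \cite{W65,DO,Gardner}. It is also Proposition \ref{suff} with $\gamma=0$ and $a$ constant.

In the other two cases we use rescalings, shifts of $u$ and Galilean transformations, none of which affects diagonalizability. They reduce the equation to $f=u^2/2$ with $\ell=-|k|$ or $\ell=-k\coth k$.

For the Benjamin--Ono equation the result is due to Dobrokhotov and Krichever \cite{DK}. The waves are $U=M+2k\sum_{j\ne0}r^{|j|}e^{ij\theta}$, with $\alpha=4kr^2/(1-r^2)$ and $c=M-k+\alpha/2$. Thus
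$$H=\f16M^3+k\alpha M-k^2\alpha+\f14k\alpha^2,$$
and the Riemann invariants are $M+\alpha/2$, $M-2k$ and $M-2k+\alpha/2$.

The ILW equation is treated in Appendix 1. This completes the proof of Theorem \ref{main2}. \hfill$\Box$

\begin{rmk}
The fact that $f$ is defined on the whole line was used only to exclude $f''=\mathrm{const}/(u-u_0)$. The Theorem therefore holds for any other nonlinear flux defined on an interval. We do not decide this one singular flux for a general symbol. For $\ell=bk^2$ it is ruled out by Theorem \ref{main1}.
\end{rmk}

\section{Appendix 1}
Here we prove that the modulation system of ILW is diagonalizable. This is to be expected from the general theory \cite{Kr}, but we have not found a proof in the literature. We use the principle that commuting Hamiltonians still commute after averaging \cite{DN,Ma}, and we verify it for the nonlocal operator at hand.

Let $f=u^2/2$ and $\ell=-k\coth k$. The symbol is strictly monotone and unbounded on $(0,\infty)$. So for every $k>0$ the Crandall--Rabinowitz theorem \cite{CR} gives an analytic family of even small waves. The ILW equation conserves the functional (see \cite{SAK})
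$$\cK=\int\Big(\f{u^4}{12}+\f12u^2Lu+\f12(Lu)^2+\f16u_x^2\Big)dx.$$
Indeed, integration by parts gives
\begin{equation}\label{bracket}
\int\f{\delta\cH}{\delta u}\,\d_x\f{\delta\cK}{\delta u}\,dx=\f16\int\big(3u_x(Lu)^2-u_x^3\big)dx=0.
\end{equation}
The last equality holds because $\sum_{i<j}\coth k_i\coth k_j=-1$ when $k_1+k_2+k_3=0$. Let $K(k,\alpha,M)$ be the averaged density of $\cK$.

\begin{lemma}
The matrix $g^{-1}\Hess K$ commutes with $V$.
\end{lemma}
\emph{Proof}. We write $\cH'$ and $\cH''$ for the first and second variations. Varying \eqref{bracket} at a wave $U$ and using \eqref{profile}, we get
$$\cH''\d_x\cK'=\cK''\d_x\cH'=c\,\cK''U_x=c\,\d_x\cK'.$$
At zero amplitude, $0$ is a simple isolated eigenvalue of $\cH''-c$ on odd functions. For small waves the odd kernel is therefore spanned by $U_x$. Hence $\cK'(U)=\tilde cU+\tilde\mu$ for some constants $\tilde c,\tilde\mu$, and the relations \eqref{firstvar} hold for $K$ with these constants.

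Let $X\in\mathbb{R}/\mathbb{Z}$ parametrize a smooth closed curve in the space of waves, with profiles $U(\theta,X)$. On the torus with coordinates $(\theta,X)$ replace $\d_x$ by $\cD=k(X)\d_\theta+\epsilon\,\d_X$ and $L$ by $\ell(-i\cD)$. This defines functionals $\cH_\epsilon$ and $\cK_\epsilon$. For $\epsilon\ne0$, a shift of $\theta$ depending on $X$ transforms $\cD$ into a constant vector field. So \eqref{bracket} remains true:
\begin{equation}\label{bracket2}
\oint\big\langle\cH_\epsilon'\,\cD\cK'_\epsilon\big\rangle\,dX=0.
\end{equation}

This identity can be expanded in $\epsilon$. By the Paley--Wiener theorem,
$$\ell(-i\cD)=(1-\cD^2)\int j(y)\,e^{y\cD}\,dy\qquad\text{with}\quad e^{|y|/2}j\in L^2(\mathbb{R}).$$
The flow of $\cD$ is $(\theta,X)\mapsto\big(\theta+\int_0^yk(X+\epsilon y')\,dy',\,X+\epsilon y\big)$, and all its derivatives grow polynomially in $y$. Thus
$$\cH'_\epsilon=cU+\mu+\epsilon R+O(\epsilon^2),\qquad\cK'_\epsilon=\tilde cU+\tilde\mu+\epsilon\tilde R+O(\epsilon^2).$$

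Replacing $U(\theta,X)$ by $U(\theta+\varphi(X),X)$ has the same effect on $\cH_\epsilon$ and $\cK_\epsilon$ as replacing $k$ by $k+\epsilon\varphi'$. Differentiating in $\varphi$ and using \eqref{firstvar}, we obtain
$$\langle U_\theta R\rangle=-\d_X(H_k-c\alpha),\qquad\langle U_\theta\tilde R\rangle=-\d_X(K_k-\tilde c\alpha).$$
Recall that $cU+\mu=H_M+c(U-M)$ and $\langle(U-M)^2\rangle=2k\alpha$. The coefficient of $\epsilon$ in \eqref{bracket2} is then the integral of
$$H_M\,dK_M+2k\alpha c\,d\tilde c+c\tilde c\,d(k\alpha)-k\tilde c\,d(H_k-c\alpha)+kc\,d(K_k-\tilde c\alpha).$$
Since $kc=H_\alpha$ and $k\tilde c=K_\alpha$, this form equals
$$H_M\,dK_M+H_\alpha\,dK_k+H_k\,dK_\alpha+d\big(k\alpha c\tilde c-H_kK_\alpha\big).$$
The curve is arbitrary, so $g^{ij}\d_iH\,d(\d_jK)$ is closed. This says that $\Hess H\cdot g^{-1}\cdot\Hess K$ is symmetric, which is the claim. \hfill$\Box$

\begin{prop}
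The modulation system of ILW is diagonalizable.
\end{prop}
\emph{Proof}. By Section \ref{secnonlocal} we have $N=\f12Ck^2\rho$ with $C\ne0$. So the eigenvalues of $V$ are generically distinct, by \eqref{split}. If the system were not diagonalizable, Lemma \ref{tsarev} and analyticity would give
$$K_{kk}(H_{MM}-H_{k\alpha})=H_{kk}(K_{MM}-K_{k\alpha})$$
identically.

Let $\tilde\Delta$ be the value of $K_{MM}-K_{k\alpha}$ at $\alpha=0$. Dividing by $\alpha$ and letting $\alpha\to0$, we get $\tilde\Delta_k\Delta=\Delta_k\tilde\Delta$. So $\tilde\Delta/\Delta$ would not depend on $k$. But the second variation of $\cK$ at $M$ has the symbol
$$\tilde c_0=M^2+M\ell(0)+2M\ell+\ell^2+\f13k^2,$$
and $\tilde\Delta=\tilde c_0(0)-\d_k(k\tilde c_0)$. As $k\to\infty$ we have $\tilde\Delta\sim-4k^2$, while $\Delta\sim2k$. This is a contradiction. \hfill$\Box$

\section{Appendix 2}
\begin{lemma}\label{series}
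Let $\ell=b\,(k^2+\sum_{j\ge3}b_jk^j)$ with $b\neq0$. If the functions $A$ and $B$ in \eqref{AB} are both constant, then $\ell=bk^2$.
\end{lemma}
\emph{Proof}. Rescaling $\ell$ or $k$ preserves the hypothesis, so we take $b=1$. Introduce the series
$$w_1=\f{\omega'}{3k^2},\qquad w_2=\f{\omega''}{6k},\qquad w_3=\f{\ell(2k)-\ell(k)}{3k^2},$$
all with constant term $1$. Then
\begin{equation}\label{Aw}
3k^2G=\f{2}{w_1}-\f{1}{w_3},\qquad \f32k^2A=\f{1}{w_1}\Big(1+\f k2\,\f{d}{dk}\log\f{w_2}{w_1}\Big)-\f{1}{w_3}.
\end{equation}
The coefficient of $k^{j-2}$ in the second expression is
$$\f13\Big(2^j-1+\f{j(j+1)(j-4)}{4}\Big)b_j+(\text{a polynomial in }b_3,\dots,b_{j-1}).$$
It is homogeneous of weight $j-2$ if $b_i$ has weight $i-2$, and the factor in front of $b_j$ is positive for all $j\ge3$. Since $A$ is constant, this coefficient vanishes for $j\ne4$. Hence the odd $b_j$ vanish and the even ones are determined by $b_4$. If $b_4=0$ they all vanish, as claimed.

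Suppose that $b_4\ne0$. Rescaling $x=k^2$, we may assume $b_4=3$. Modulo $x^4$,
\begin{align*}
w_1&=1+5x+\tfrac73b_6x^2+3b_8x^3,\\
w_2&=1+10x+7b_6x^2+12b_8x^3,\\
w_3&=1+15x+21b_6x^2+85b_8x^3.
\end{align*}
Substituting in \eqref{Aw} we find
$$\f32xA=15x+(28b_6-300)x^2+(109b_8-840b_6+4625)x^3+O(x^4).$$
Therefore $A=10$, $b_6=75/7$ and $b_8=4375/109$. With these values
$$\f1{w_1}=1-5x+\f{500}{109}x^3+O(x^4),\qquad\f1{w_3}=1-15x-\f{4000}{109}x^3+O(x^4),$$
and so
$$G=\f{1}{3x}+\f53+\f{5000}{327}x^2+O(x^3).$$
Finally, \eqref{AB} gives
$$B=AG-2G^2-\f{2}{3w_1}\,\f{dG}{dx}=\f{100}{9}-\f{13000}{327}\,x+O(x^2).$$
This is not constant, a contradiction. \hfill$\Box$

\end{document}
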